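\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\IK{{\mathbb K}}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\mC{\mathcal{C}}
\def\mQ{\mathcal{Q}}
\def\mS{\mathcal{S}}
\def\mT{\mathcal{T}}
\def\sE{\mathsf{E}}
\def\zbar{{\overline{z}}}
\def\wbar{{\overline{w}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{$L^p$-extremal Teichm\"uller mappings from the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Yao showed that the $L^p$ mean distortion has exactly one minimiser in each homotopy class of homeomorphisms between analytically finite hyperbolic Riemann surfaces, and that it is a diffeomorphism. We give a short proof. For $1<p<\infty$ we write the variational equation as a fixed point problem for a strict contraction of an $L^2$ space on the source surface, with a holomorphic quadratic differential as parameter. Each fixed point gives a minimiser, and invariance of domain shows that every homotopy class is reached. No minimising sequence, approximating functional or second variation is needed. The proof also shows that these minimisers are quasiconformal when the surfaces have punctures.
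\end{abstract}

\section{Introduction}

\subsection{Ahlfors' problem and the main theorem.}
Ahlfors \cite{Ah} approached Teichm\"uller's theorem by replacing the supremum of the distortion
\[
\IK_f=\frac{|f_z|^2+|f_\zbar|^2}{|f_z|^2-|f_\zbar|^2}=\frac{1+|\mu_f|^2}{1-|\mu_f|^2},\qquad \mu_f=\frac{f_\zbar}{f_z},
\]
of a mapping $f:R\to S$ by the energy
\[
\sE_p(f)=\int_R\IK_f^p\;d\sigma_R,
\]
where $d\sigma_R$ is hyperbolic area. He needed only the limit $p\to\infty$, and left open whether the problem at finite $p$ is solved by a homeomorphism. Martin and Yao \cite[Theorem 1]{MY} answered this as follows.

\begin{theorem}\label{main}
Let $R$ and $S$ be analytically finite hyperbolic Riemann surfaces, let $f_0:R\to S$ be an orientation-preserving homeomorphism, and let $1\leq p<\infty$. Among the homeomorphisms of finite distortion homotopic to $f_0$, exactly one minimises $\sE_p$. It is a $C^\infty$ diffeomorphism.
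\end{theorem}

The purpose of this article is to prove Theorem \ref{main} directly. For $p>1$ the minimiser we construct is quasiconformal, which for punctured surfaces is anticipated but not proved in \cite{MY}. At $p=1$ existence is the classical theorem on harmonic diffeomorphisms, and we quote it, as \cite{MY} does. Minimality and uniqueness are proved for all $p\geq1$.

\subsection{Notation and the class of competitors.}
In a conformal coordinate on $R$ the hyperbolic metric is $\eta|dz|^2$. We normalise its curvature to be $-1$, so that
\begin{equation}\label{curv}
(\log\eta)_{z\zbar}=\eta/2.
\end{equation}
The competitors are those of \cite[\S1.2]{MY}.

\begin{definition}
A homeomorphism $g$ of class $W^{1,1}_{loc}$ has finite distortion if at almost every point either its Jacobian $J_g$ is positive or $Dg=0$. Where $Dg=0$ we put $\IK_g=1$.
\end{definition}

For such a mapping the integral of $J_g$ over a Borel set is at most the area of its image \cite[\S3.3]{AIM}.

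Let $Q(R)$ be the space of integrable holomorphic quadratic differentials on $R$. These have at worst simple poles at the punctures, so $Q(R)$ has finite dimension. We put
\[
\mQ=\{\varphi/\eta:\varphi\in Q(R)\}.
\]
By a {\em tensor} we mean a quantity $t$ which transforms like the conjugate of a Beltrami coefficient. Thus $|t|$ is a function on $R$ and $\eta t\,dz^2$ is a quadratic differential. The elements of $\mQ$ are bounded tensors. For both functions and tensors we write $\langle t_1,t_2\rangle={\rm Re}\int_R t_1\overline{t_2}\,d\sigma_R$.

\subsection{Earlier work and the idea of the proof.}
The proof in \cite{MY} starts from the diffeomorphic minimisers of $\int\exp(\epsilon\IK_f^p)\,d\sigma_R$, supplied by the exponential theory of \cite{MYexp}, and controls their derivatives as $\epsilon\to0$. For closed surfaces the sequel \cite[\S\S2--3]{MYdual} recounts another argument, which I know only from that account. It combines coercivity of the second variation, the implicit function theorem in H\"older spaces, an a priori bound for the distortion by the energy, and a comparison theorem.

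Here we leave the target free and solve for the Beltrami coefficient on the fixed surface $R$. In a suitable variable $t=t(\mu)$ the variational equation is $(\eta t)_\zbar=\eta A(t)_z$, where $A$ has Lipschitz constant less than one. Our main observation is that the linear equation $(\eta t)_\zbar=\eta v_z$ has a global solution operator $v\mapsto t$ of norm at most one in $L^2(R)$. Hence Banach's fixed point theorem gives a solution $t_q$ for every $q\in\mQ$ at once. It remains to check that $q\mapsto[\mu_q]$ maps $\mQ$ onto Teichm\"uller space.

Several ingredients are borrowed. The inner variational equation is studied in \cite{AIMO,IMO}. The variable $t$, the Lipschitz bound and their use for local regularity come from Martin and Yao \cite{MYLp,MY}. Lemma \ref{compare} is their uniqueness theorem, stated for closed surfaces in \cite{MYuniq}, which rests on the Reich--Strebel inequality \cite{RS}; see also \cite{MM}. We prove all of these in the form needed. The splitting $t=q+Hu$ in \S3.1 is the decomposition of Codazzi tensors found in \cite{OS,BS}, and the iteration imitates the usual solution of the Beltrami equation. Invariance of domain is used as in the Teichm\"uller--Bers existence proof \cite{Be} and in Wolf's work \cite{Wo}. Other $L^p$ coordinates on Teichm\"uller space, with values in $Q(S)$, are deduced from Theorem \ref{main} in \cite{MYdual}.

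\subsection{Classical results used.}
Besides the Sobolev embeddings and interior estimates for the Laplacian, we use the following.

\begin{itemize}
\item[(a)] For a nonzero holomorphic quadratic differential $\Phi$ on $\ID$, an arc of a trajectory is a shortest path between its endpoints in the metric $|\Phi|^{1/2}|dw|$ \cite[\S16]{St}.

\item[(b)] On a complete Riemannian manifold the Laplacian is essentially self-adjoint on $C_0^\infty$ \cite{Str}.

\item[(c)] The Cauchy transform $\mC$ inverts $\partial_\zbar$ on compactly supported distributions. The Beurling transform $\mS=\partial_z\mC$ is bounded on $L^s(\IC)$ for $1<s<\infty$, and $\|\mS\|_s\to\|\mS\|_2=1$ as $s\to2$ \cite[Chapter 4]{AIM}.

\item[(d)] A $C^2$ solution of an elliptic equation $F(z,u,Du,D^2u)=0$ with $F$ smooth is smooth \cite[Lemma 17.16]{GT}.

\item[(e)] Every Beltrami coefficient on $R$ with $\|\mu\|_\infty<1$ belongs to a quasiconformal map onto an analytically finite surface, and this map is a smooth diffeomorphism if $\mu$ is smooth. Teichm\"uller space $\mT(R)$ consists of the classes $[\mu]$ of these maps modulo homotopy and conformal maps of the target. Every orientation-preserving homeomorphism of $R$ onto an analytically finite surface is homotopic to a quasiconformal one. The Bers embedding is a homeomorphism of $\mT(R)$, with the Teichm\"uller metric, onto a domain in a vector space of the same dimension as $Q(R)$ \cite[Chapter V]{Le}.

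If $\|\mu_n\|_\infty\leq c<1$ and $\mu_n\to\mu$ almost everywhere, then $[\mu_n]\to[\mu]$. Indeed the normalised solutions of the Beltrami equation converge locally uniformly \cite[\S5.3]{AIM}, and so do the Schwarzian derivatives which define this finite dimensional embedding.

\item[(f)] (Used only for $p=1$.) An orientation-preserving homeomorphism between complete hyperbolic surfaces of finite area is homotopic to a harmonic diffeomorphism of finite Dirichlet energy. See \cite{Sa,SY} for closed surfaces and \cite{Lo} for punctured ones.
\end{itemize}

\section{Recognising a minimiser}

\subsection{Ahlfors--Hopf differentials and uniqueness.}
Let $0\neq\Phi\in Q(S)$. Away from its zeros there are natural coordinates $w=x+iy$, in which $\Phi=dw^2$. For $G:S\to S$ we measure $|G_x|$, $|G_y|$ and $J_G$ using the flat metric of $\Phi$ in both source and target. The area element of this metric is $|\Phi|$.

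\begin{lemma}\label{length}
If $G:S\to S$ is a $W^{1,1}_{loc}$ homeomorphism homotopic to the identity, then
\[
\int_S|G_y|\,|\Phi|\geq\int_S|\Phi|.
\]
\end{lemma}

\begin{proof}
Lifting the homotopy gives a lift $\tilde G:\ID\to\ID$ which commutes with the covering group. The flat distance from $w$ to $\tilde G(w)$ therefore descends to a finite continuous function $\ell$ on $S$.

The unit vertical vectors form a double cover $X$ of $S\setminus\{\Phi=0\}$, and $|\Phi|$ lifts to a finite measure $m$ on $X$. Only finitely many vertical trajectories run into a zero or a puncture. So the vertical flow $\psi_\tau$ is defined for all time almost everywhere on $X$, and being locally a translation it preserves $m$. By Fubini's theorem $G$ is locally absolutely continuous along almost every orbit. For almost every $\xi\in X$, (a) and the triangle inequality in $\ID$ now give
\[
T\leq\ell(\xi)+\int_0^T|G_y|(\psi_\tau\xi)\,d\tau+\ell(\psi_T\xi),\qquad T>0.
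\]
This remains true with $\min(\ell,T)$ in place of $\ell$. Integrating over $X$ and dividing by $T$,
\[
m(X)\leq\int_X|G_y|\,dm+2\int_X\min(\ell/T,1)\,dm.
\]
The last integral tends to $0$ as $T\to\infty$ by dominated convergence.
\end{proof}

For an orientation-preserving diffeomorphism $f:R\to S$ with inverse $h$, the {\em Ahlfors--Hopf differential} is
\begin{equation}\label{AH}
\Phi=(\IK_f^{p-1}\eta)(h)\;h_w\overline{h_\wbar}\;dw^2.
\end{equation}

\begin{lemma}\label{compare}
Let $1\leq p<\infty$. If $\sE_p(f)<\infty$ and $\Phi$ is holomorphic, then $\sE_p(g)>\sE_p(f)$ for every homeomorphism $g\neq f$ of finite distortion homotopic to $f$.
\end{lemma}

\begin{proof}
Suppose $\sE_p(g)\leq\sE_p(f)$ and put $G=g\circ h$. This is a homeomorphism of finite distortion homotopic to the identity. It suffices to show that $\IK_G=1$ almost everywhere. Then $G$ is conformal by Weyl's lemma, so it lifts to a M\"obius transformation commuting with a non-elementary Fuchsian group, and is the identity.

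If $\Phi=0$ then $f$ is conformal, and $\sE_p(g)\leq\sE_p(f)$ forces $\IK_G=1$. Assume $\Phi\neq0$. Since $2|h_wh_\wbar|\leq\IK_f(h)J_h$, we have $2\int_S|\Phi|\leq\sE_p(f)$, so $\Phi\in Q(S)$. In natural coordinates (\ref{AH}) says that
\[
h^*\big(\IK_f^{p-1}\eta\,|dz|^2\big)=(b+4)\,dx^2+b\,dy^2
\]
for some function $b>0$. Computing the distortion of $g$ in this metric gives, where $J_G>0$,
\[
h^*\big(\IK_f^{p-1}\IK_g\,d\sigma_R\big)=\frac{b|G_x|^2+(b+4)|G_y|^2}{2J_G}\,|\Phi|.
\]
With $P=|G_y|^2/J_G$ this reads
\begin{equation}\label{split}
h^*\big(\IK_f^{p-1}\IK_g\,d\sigma_R\big)=(b\,\IK_G+2P)\,|\Phi|.
\end{equation}
Where $DG=0$, (\ref{split}) holds with $2P=\sqrt{b(b+4)}-b>0$. In both cases $|G_y|^2=PJ_G$. By Lemma \ref{length}, the Cauchy--Schwarz inequality and the area inequality,
\[
\Big(\int_S|\Phi|\Big)^2\leq\int_SP|\Phi|\int_SJ_G|\Phi|\leq\int_SP|\Phi|\int_S|\Phi|.
\]
Thus $\int_S(P-1)|\Phi|\geq0$. Taking $g=f$ in (\ref{split}) gives $\int_S(b+2)|\Phi|=\sE_p(f)<\infty$. Hence, by convexity,
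\[
0\geq\sE_p(g)-\sE_p(f)\geq p\int_R\IK_f^{p-1}(\IK_g-\IK_f)\,d\sigma_R\geq p\int_Sb\,(\IK_G-1)|\Phi|,
\]
and $\IK_G=1$ almost everywhere.
\end{proof}

\subsection{The inner variational equation.}
From here until \S3.4 we fix $1<p<\infty$. For $\mu\in\ID$ put
\begin{equation}\label{tdef}
\IK=\frac{1+|\mu|^2}{1-|\mu|^2},\qquad t=\frac{2p\,\IK^{p-1}\,\overline{\mu}}{1-|\mu|^2},\qquad A(t)=\IK^p.
\end{equation}

\begin{lemma}\label{lip}
The map $\mu\mapsto t$ is a diffeomorphism of $\ID$ onto $\IC$. The function $A:\IC\to[1,\infty)$ is smooth, $A(0)=1$, $|t|\leq pA(t)$, and $A$ is Lipschitz with a constant $k=k(p)<1$.
\end{lemma}

\begin{proof}
We have $|t|^2=p^2\IK^{2p-2}(\IK^2-1)$, so $|t|\leq p\IK^p$. This expression for $|t|^2$ increases from $0$ to $\infty$ with positive derivative on $\IK\geq1$. Hence $\IK$ and $\mu=\overline{t}/(p\IK^{p-1}(\IK+1))$ are smooth functions of $t\in\IC$. With $r=\sqrt{1-\IK^{-2}}$ we find
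\[
\frac{dA}{d|t|}=\frac{r}{1+(p-1)r^2}.
\]
The right side is continuous and less than $1$ on $0\leq r\leq1$. Let $k$ be its maximum there.
\end{proof}

\begin{lemma}\label{hol}
Let $f:R\to S$ be a smooth orientation-preserving diffeomorphism, and let $t$ be the tensor corresponding to $\mu=\mu_f$ under {\rm(\ref{tdef})}. If
\begin{equation}\label{EL}
(\eta t)_\zbar=\eta\,A(t)_z,
\end{equation}
then the Ahlfors--Hopf differential is holomorphic.
\end{lemma}

\begin{proof}
As $h_w(f)=\overline{f_z}/J_f$ and $h_\wbar(f)=-f_\zbar/J_f$, we have
\[
\phi:=\frac{\eta t}{1-|\mu|^2}=-2p\,\Phi(f)f_z^2.
\]
The operator $\partial_\zbar-\mu\partial_z$ annihilates $f$ and sends $f_z$ to $\mu_zf_z$. Therefore
\[
N:=\phi_\zbar-\mu\phi_z-2\mu_z\phi=-2p\,f_zJ_f\,\Phi_\wbar(f).
\]
By the product rule,
\[
N=\phi_\zbar-(\mu\phi)_z-\phi\,\mu_z,\qquad
\bar\mu\bar N=(\bar\mu\bar\phi)_z-(\bar\mu^2\bar\phi)_\zbar-\bar\phi\,(\bar\mu)_z.
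\]
Now $\mu\phi$ is real, and differentiating $\IK^p$ gives $\eta A(t)_z=\phi\,\mu_z+\bar\phi\,(\bar\mu)_z$. Adding the two identities,
\[
N+\bar\mu\bar N=(\eta t)_\zbar-\eta A(t)_z=0.
\]
Since $|\mu|<1$, it follows that $N=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The contraction.}
For a real function $u$ on $R$ define a function $Lu$ and a tensor $Hu$ by
\[
Lu=\frac{u_{z\zbar}}{\eta}-\frac u2=\frac14(\Delta-2)u,\qquad Hu=\Big(\frac{u_z}{\eta}\Big)_z.
\]
Here $\Delta$ is the hyperbolic Laplacian, and $Hu$ represents the trace-free Hessian.

\begin{lemma}\label{linear}
For every real $v\in L^2(R)$ there is a unique real $u=L^{-1}v\in L^2(R)$ with $Lu=v$. It satisfies
\[
(\eta Hu)_\zbar=\eta v_z,\qquad \|Hu\|_2\leq\|v\|_2,\qquad Hu\perp\mQ,
\]
where derivatives are taken in the sense of distributions.
\end{lemma}

\begin{proof}
By (b), $L$ is self-adjoint with $C_0^\infty(R)$ as a core. It is invertible because $L\leq-\frac12$. So it is enough to prove the three assertions for $u\in C_0^\infty(R)$. By (\ref{curv}),
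\[
(\eta Hu)_\zbar=\big(u_{zz}-(\log\eta)_zu_z\big)_\zbar=u_{zz\zbar}-(\log\eta)_zu_{z\zbar}-\frac\eta2u_z=\eta(Lu)_z.
\]
Using this and integrating by parts twice,
\begin{align*}
\|Hu\|_2^2&=\int_R\eta Hu\,\Big(\frac{u_\zbar}{\eta}\Big)_\zbar\,dxdy=-\int_R(Lu)_z\,u_\zbar\,dxdy=\int_RLu\;u_{z\zbar}\,dxdy\\
&=\|Lu\|_2^2+\tfrac12\langle Lu,u\rangle\leq\|Lu\|_2^2.
\end{align*}
Finally $\int_R(u_z/\eta)_z\,\overline{\varphi}\,dxdy=0$ for $\varphi\in Q(R)$, because $(\overline\varphi)_z=0$.
\end{proof}

Fix $q\in\mQ$. Since $R$ has finite area, $A(t)\in L^2(R)$ whenever $t\in L^2(R)$. By Lemmas \ref{lip} and \ref{linear} the map
\[
t\longmapsto q+HL^{-1}A(t)
\]
is a contraction, with constant $k$, of the space of $L^2$ tensors. Let $t_q$ be its fixed point. Then $t_q$ solves (\ref{EL}) in the sense of distributions, its orthogonal projection to $\mQ$ is $q$, and
\begin{equation}\label{cont}
\|t_q-t_{q'}\|_2\leq\frac{\|q-q'\|_2}{1-k}.
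\end{equation}

\subsection{Smoothness; bounded distortion.}

\begin{lemma}\label{reg}
The tensor $t_q$ is smooth, and $\sup_RA(t_q)\leq C(1+\|q\|_\infty)$ with $C$ independent of $q$.
\end{lemma}

\begin{proof}
Write $t=t_q$, $v=A(t)$, $u=L^{-1}v$ and $M=1+\|q\|_\infty$. Then
\begin{equation}\label{scalar}
Lu=v=A(q+Hu),\qquad |t|\leq pv,\qquad 1\leq v\leq1+|t|.
\end{equation}

\noindent{\em Local regularity.} Lift to $\ID$, and let $B_r(z)$ be the hyperbolic disk of radius $r$ about $z$. An isometry moves any given point to $0$, so we work in $B_r=B_r(0)$. In this step the constants depend only on $p$.

Suppose $v\in L^s(B_r)$, where $r\in\{1,\frac12\}$, $s\geq2$ and $k\|\mS\|_s<1$. Take $\chi\in C_0^\infty(B_r)$ equal to $1$ on $B_{r/2}$. By (\ref{EL}),
\[
(\chi t)_\zbar=(\chi v)_z+e,\qquad e=\big(\chi_\zbar-\chi(\log\eta)_\zbar\big)t-\chi_zv.
\]
Thus $\chi t=\mS(\chi v)+\mC e$, and $\|\nabla\mC e\|_s\leq C\|v\|_{L^s(B_r)}$ by (c). For small $\zeta\neq0$ let $\delta F=(F(\cdot+\zeta)-F)/|\zeta|$. From $|\delta v|\leq k|\delta t|$ and $\delta(\chi F)=\chi(\cdot+\zeta)\delta F+F\delta\chi$ we get
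\[
|\delta(\chi v)|\leq k|\delta(\chi t)|+(v+|t|)|\delta\chi|.
\]
As $\delta$ commutes with $\mS$,
\[
\|\delta(\chi t)\|_s\leq k\|\mS\|_s\|\delta(\chi t)\|_s+C\|v\|_{L^s(B_r)}.
\]
The first term on the right is finite and can be absorbed. Letting $\zeta\to0$,
\[
\|t\|_{W^{1,s}(B_{r/2})}\leq C\|v\|_{L^s(B_r)}.
\]
Use this first with $s=2$, $r=1$. The Sobolev embedding then bounds $v$ in every $L^s(B_{1/2})$, $s<\infty$. Use it again with $r=\frac12$ and a fixed $s>2$ for which $k\|\mS\|_s<1$. We conclude that $t$ and $v$ are locally H\"older continuous, and that
\begin{equation}\label{mean}
v(z)^2\leq C\int_{B_1(z)}v^2\,d\sigma,\qquad z\in\ID.
\end{equation}
Now $Lu=v$ gives $u\in C^{2,\alpha}_{loc}$. The equation for $u$ in (\ref{scalar}) is smooth, and it is elliptic since the principal symbol of its linearisation is at least $(1-k)|\xi|^2/(4\eta)$. By (d), $u$ and $t$ are smooth.

If $R$ is closed the proof is finished by (\ref{mean}), since $\|t\|_2\leq\|q\|_2+\|1+k|t|\|_2$ gives $\|v\|_2\leq CM$.

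\medskip

\noindent{\em Cusps.} Write each cusp as $\{y>y_0\}/(z\sim z+1)$, with $\eta=y^{-2}$. A disk $B_1(z)$ at height $y$ covers each point of $R$ at most $O(y)$ times. Since $u,v\in L^2(R)$, (\ref{mean}) and the interior $W^{2,2}$ estimate for $Lu=v$ show that
\begin{equation}\label{growth}
|u|+v=O(\sqrt y).
\end{equation}

We first bound $u$. Let $\beta$ be a smooth positive function on $R$ which equals $y$ far out in each cusp. There $L\beta=H\beta=-y/2$, so $L\beta+|H\beta|$ has compact support and is at most some constant $c$. For $\epsilon>0$ the function $U=\epsilon\beta\pm u$ attains its minimum on $R$, by (\ref{growth}). At that point $U_z=0$ and $U_{z\zbar}\geq|U_{zz}|$, so (\ref{scalar}) gives
\[
-\tfrac12U\leq LU-|HU|\leq\epsilon c+|Lu|-|Hu|\leq\epsilon c+M.
\]
Letting $\epsilon\to0$ we obtain $|u|\leq2M$ on $R$.

Return to $\ID$ and fix $0\leq\chi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. Then
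\[
\int_{B_1}v\,d\sigma\leq\int_\ID\chi\,Lu\,d\sigma=\int_\ID u\,L\chi\,d\sigma\leq CM,
\]
and the same holds about every centre. By (\ref{mean}) there is $C_1=C_1(p)$ such that $V=v/(C_1M)$ satisfies $V(z)^2\leq\sup_{B_1(z)}V$ for all $z$. For fixed $z$, iteration gives
\[
V(z)^{2^n}\leq\sup_{B_n(z)}V.
\]
By (\ref{growth}) the right side grows at most exponentially in $n$. Hence $V(z)\leq1$.
\end{proof}

\subsection{Every homotopy class is reached.}
Let $\mu_q$ be the Beltrami coefficient corresponding to $t_q$ under (\ref{tdef}). By Lemma \ref{reg} it is smooth and $\|\mu_q\|_\infty<1$, so it belongs to a quasiconformal diffeomorphism $f_q:R\to S_q$. By Lemmas \ref{hol} and \ref{compare}, $f_q$ is the unique minimiser of $\sE_p$ in its homotopy class.

\begin{theorem}\label{param}
For $1<p<\infty$ the map $\Theta:\mQ\to\mT(R)$, $\Theta(q)=[\mu_q]$, is a homeomorphism.
\end{theorem}

\begin{proof}
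{\em $\Theta$ is continuous.} Let $q_n\to q$. By Lemma \ref{reg}, $\sup_n\|\mu_{q_n}\|_\infty<1$. By (\ref{cont}) every subsequence has a further subsequence along which $\mu_{q_n}\to\mu_q$ almost everywhere. Now apply (e).

{\em $\Theta$ is injective.} If $\Theta(q)=\Theta(q')$, then $f_q$ and $f_{q'}$ are homotopic after a conformal identification of their targets. Both are minimisers, so they coincide. Thus $t_q=t_{q'}$, and projecting to $\mQ$ gives $q=q'$.

{\em $\Theta$ is proper.} A compact subset of $\mT(R)$ is bounded in the Teichm\"uller metric, so its points are represented by maps with distortion at most some $K_0$. If $\Theta(q)$ lies in this set, minimality gives $\sE_p(f_q)\leq K_0^p\,\sigma_R(R)$. Therefore
\[
\|q\|_2^2=\langle t_q,q\rangle\leq p\,\sE_p(f_q)\,\|q\|_\infty\leq pK_0^p\,\sigma_R(R)\,\|q\|_\infty.
\]
All norms on $\mQ$ are equivalent, so $q$ lies in a bounded set.

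The manifolds $\mQ$ and $\mT(R)$ have the same dimension, so $\Theta$ is open by invariance of domain. Its image is closed by properness, and $\mT(R)$ is connected. Hence $\Theta$ is onto and is a homeomorphism.
\end{proof}

By (e) the homotopy class of $f_0:R\to S$ is a point of $\mT(R)$, and by Theorem \ref{param} this point is $\Theta(q)$ for some $q$. So there is a conformal map $\iota:S_q\to S$ with $\iota\circ f_q$ homotopic to $f_0$. This quasiconformal diffeomorphism is the unique minimiser, which proves Theorem \ref{main} for $1<p<\infty$.

\subsection{The case $p=1$.}
Let $h:S\to R$ be the harmonic diffeomorphism homotopic to $f_0^{-1}$ given by (f), and let $f=h^{-1}$. A change of variables shows that
\[
\sE_1(f)=\int_S\eta(h)\big(|h_w|^2+|h_\wbar|^2\big)\,dxdy<\infty.
\]
For $p=1$, (\ref{AH}) is the Hopf differential of $h$, which is holomorphic because $h$ is harmonic. By Lemma \ref{compare}, $f$ is the unique minimiser. Theorem \ref{main} is proved. \hfill$\Box$

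\end{document}
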